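\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ce}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\mathrm L}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\udim}{\overline{\dim}_B}

\begin{document}

\title[The inverse problem for complex dimensions]{The inverse problem for the complex dimensions of compact sets and relative fractal drums}
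\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M41, 28A75, 28A80; Secondary 30B40, 40E05, 44A10}

\begin{abstract}
We determine all the possible domains of meromorphy and multisets of complex dimensions of relative fractal drums in $\R^N$, and of compact sets of positive box dimension. If the dimension $D$ is less than $N$, there are only two restrictions: symmetry about the real axis, and the requirement that $D$, if it lies in the domain, be a pole of maximal order on the critical line. Moreover, every real holomorphic function on $\{\re s>D\}$ is a distance zeta function up to a function holomorphic in $\Ce\setminus\{D\}$. We also characterize the zeta functions of Minkowski measurable sets modulo entire functions, and the leading coefficients at the principal complex dimensions of relative fractal drums. For every $0<D<N$, we obtain Minkowski measurable maximal hyperfractals, as well as $\infty$-quasiperiodic maximal hyperfractals with arbitrary prescribed quasiperiods.
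\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complex dimensions: From examples to a classification}

Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ1,LRZ2} attach a distance zeta function to every compact subset of $\R^N$ and, more generally, to every relative fractal drum (RFD). Its poles are the complex dimensions. By \cite[Theorem 2.1]{LRZ2}, its abscissa of convergence is the upper box dimension $D$, and it is holomorphic in $\{\re s>D\}$. What can happen on the critical line $\{\re s=D\}$ and to its left?

So far, this question has been studied through examples. For $N=1$ and $0<D<1$, the main theorem of \cite[\S2.6]{LRZ2} gives Minkowski nondegenerate RFDs that are \emph{maximally hyperfractal}, meaning that every point of the critical line is singular. They are transcendentally $\infty$-quasiperiodic, with quasiperiods $(\log m_j)/D$, $m_j\in\N$. Arithmetic progressions of poles of any order, or of essential singularities, are constructed in \cite[\S4.4]{LRZ2} and \cite{LRZ3}. In \cite{LRZ4}, the same authors prescribe three abscissae: those of convergence, of meromorphic continuation, and of continuation with isolated singularities. Radunovi\'c \cite{Ra} treats quasiperiodicity and hyperfractality for unbounded sets at infinity. In this paper, we give necessary and sufficient conditions for the whole domain and all the poles.

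Analogous questions have been studied in number theory. Bhowmik and Schlage-Puchta \cite{BS} prescribe the domain of meromorphy of an ordinary Dirichlet series. Zeros and poles are prescribed for Helson zeta functions in \cite{Se,BR,An}, and for Beurling zeta functions in \cite{BDR}. The closest of these works is Andersson's \cite{An}, which realizes an arbitrary domain containing the half-plane of convergence. We borrow from it the idea of working modulo entire functions by means of Arakelian's theorem. The coefficients in \cite{An} have free complex phases. Here we must instead keep a measure positive, give it integer masses, and obtain it from a set in $\R^N$.

\subsection{Relative fractal drums and the inverse problem}

An RFD in $\R^N$ is a pair $(A,\Omega)$ of nonempty sets such that $\Omega$ is open, has finite volume, and lies in $A_t:=\{y:d(y,A)<t\}$ for some $t>0$. Its distance zeta function is
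\[
\zeta_{A,\Omega}(s):=\int_\Omega d(y,A)^{s-N}\,dy .
\]
Its upper and lower box dimensions are the upper and lower limits of $N-\log|A_t\cap\Omega|/\log t$ as $t\to0^+$. We write $\dim_B$ when they agree. The RFD is \emph{Minkowski nondegenerate} of dimension $D$ if $|A_t\cap\Omega|\asymp t^{N-D}$ as $t\to0^+$. It is \emph{Minkowski measurable} with content $M\in(0,\infty)$ if $|A_t\cap\Omega|\sim Mt^{N-D}$. A compact set $A$ is identified with the RFD $(A,A_1)$, whose zeta function is denoted by $\zeta_A$.

We always assume that $|\ov A\cap\Omega|=0$. This is automatic if $\udim(A,\Omega)<N$. In any case, $\ov A\cap\Omega$ contributes nothing to the integral when $\re s>N$.

Let $f$ be holomorphic in $H_D:=\{\re s>D\}$. A connected open set $U\supseteq H_D$ is the \emph{domain of meromorphy} of $f$ if $f$ extends meromorphically to $U$, and no meromorphic function on an open disk $B\not\subseteq U$ agrees with $f$ on a nonempty open subset of $B\cap U$.

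\begin{defn}
A \emph{$D$-pair} $(U,\m)$ consists of a connected open set $U\supseteq H_D$ and a function $\m:U\to\{0,1,2,\dots\}$ that vanishes on $H_D$ and whose support has no accumulation point in $U$. An RFD \emph{realizes} the pair if its upper box dimension is $D$, its distance zeta function has domain of meromorphy $U$, and $\m(\omega)$ is the order of the pole at $\omega$ for every $\omega\in U$ (with $\m(\omega)=0$ at regular points).
\end{defn}

\subsection{Overview of the main results}

\begin{theorem}[Classification of complex dimensions]\label{main}
Let $N\ge1$ and $-\infty<D\le N$. A $D$-pair $(U,\m)$ is realized by an RFD in $\R^N$ if and only if the following conditions hold:
\begin{enumerate}
\item[(C1)] $U$ and $\m$ are invariant under complex conjugation.
\item[(C2)] If $D\in U$, then $\m(D)\ge1$ and $\m(D)\ge\m(\omega)$ for all $\omega\in U$ with $\re\omega=D$.
\item[(C3)] If $D=N$, then $\m(\omega)=0$ for all $\omega\in U$ with $\re\omega=D$.
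\end{enumerate}
If $D>0$, every such pair is realized by a compact set $A\subset\R^N$ with $\dim_BA=D$. If $0<D<N$, the set $A$ can be taken countable.
\end{theorem}

\textbf{Overview of Sections \ref{s2} and \ref{s3}.} Section \ref{s2} represents a given function, modulo entire functions, as the Laplace transform of a positive density. Section \ref{s3} turns the density into a set. Its main result is a rounding theorem (Theorem \ref{round}), which replaces a function by an integer-valued one without changing any singularity of its Laplace transform.

\textbf{Overview of Section \ref{s4}.} Theorem \ref{arbitrary} shows that the singularities away from the point $D$ are completely arbitrary, apart from symmetry. We then prove Theorem \ref{main}. For compact sets, its hypothesis $D>0$ cannot be dropped. Theorem \ref{zero} settles the case $D=0$, except when the origin is a double pole.

\textbf{Overview of Section \ref{s5}.} Theorem \ref{profile} characterizes, modulo entire functions, the zeta functions of Minkowski measurable sets and of a class of quasiperiodic sets. It yields the analog of Theorem \ref{main} for Minkowski nondegenerate and measurable sets (Corollary \ref{meas}). It also gives quasiperiodic maximal hyperfractals, as in \cite[\S2.6]{LRZ2}, for all $0<D<N$ and all quasiperiods (Corollary \ref{qp}). Theorem \ref{bochner} describes the leading Laurent coefficients on the critical line.

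\subsection{Notation}

A holomorphic function $f$ is \emph{real} if $f(\ov s)=\ov{f(s)}$. We write $f_1\equiv f_2$ if $f_1-f_2$ extends to an entire function. We often use the variables $z=s-D$ and $x=\log t^{-1}$.

A \emph{strip function} is a function holomorphic in $\{0<\re z<\alpha\}$ for some $\alpha>0$. For strip functions, $g_1\simeq g_2$ means that $g_1-g_2$ extends holomorphically to $\{\re z<\alpha\}$ for some $\alpha>0$. This relation is preserved under multiplication by a function holomorphic in such a half-plane. For functions holomorphic in all of $H_0$, it coincides with $\equiv$.

For a function or measure $u$, we put $\La u(z):=\int_{[0,\infty)}e^{-zx}u(dx)$ and $\hat u(\tau):=\int e^{-i\tau x}u(dx)$. The inverse Fourier transform of $\f$ is $\check\f$. A \emph{density} is a continuous function $\rho:[0,\infty)\to\R$ that is positive for large $x$ and satisfies $\log\rho(x)=o(x)$.

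For an RFD of upper box dimension $D$, let $G_{A,\Omega}(x):=e^{(N-D)x}|A_{e^{-x}}\cap\Omega|$ for $x\ge0$. The functional equation of \cite[\S2.4]{LRZ2} gives
\begin{equation}\label{fe}
\zeta_{A,\Omega}(D+z)\equiv(N-D-z)\,\La G_{A,\Omega}(z).
\end{equation}

We use the following classical theorems.
\begin{itemize}
\item \emph{Landau} \cite[Chapter II, \S5]{Wi}. If the Laplace transform of a positive measure on a right half-line has finite abscissa of convergence $\sigma$, it has no holomorphic continuation to a neighborhood of $\sigma$.
\item \emph{Arakelian} \cite{RR}. Let $\Sigma\subset\Ce$ be closed, and let its complement in the Riemann sphere be connected and locally connected at $\infty$. Then every function continuous on $\Sigma$ and holomorphic in its interior is a uniform limit on $\Sigma$ of entire functions.
\item \emph{Edge of the wedge} \cite{Ru}. Two functions that are holomorphic on opposite sides of an open segment, and have the same distributional boundary value on it, continue each other across it.
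\end{itemize}

\section{Laplace transforms modulo entire functions}\label{s2}

\subsection{Representation and majorization}

Part $(b)$ of the next lemma is essentially \cite[Lemma 1]{An}.

\begin{lemma}\label{ara}
Let $g$ be a real strip function.

$(a)$ There is a continuous real function $v$ with $g\simeq\La v$ and $v(x)=O(e^{\e x})$ for every $\e>0$.

$(b)$ If $g$ extends continuously to the imaginary axis, we can arrange that $v(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Fix a small $\beta>0$. Let $\Sigma=\{\beta/(2+|\im z|)\le\re z\le\beta\}$ in case $(a)$, and $\Sigma=\{0\le\re z\le\beta\}$ in case $(b)$. Arakelian's theorem, applied to $g(z)e^{-z^2}$, gives an entire $h$ with $|g-h|\le|e^{z^2}|$ on $\Sigma$. After symmetrization, $h$ is real. For $0<\sigma<\beta$, the set $\{\sigma\le\re z\le\beta\}\setminus\Sigma$ is bounded, so $g-h=O(e^{-(\im z)^2})$ on this closed strip. Hence
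\[
v(x):=\frac1{2\pi i}\int_{\re z=\sigma}(g-h)(z)e^{zx}\,dz
\]
is real, continuous, independent of $\sigma\in(0,\beta]$, and $O(e^{\sigma x})$ on $\R$ for each such $\sigma$. By Fourier inversion, $g-h=\int_\R v(x)e^{-zx}dx$ for $0<\re z<\beta$. The integral over $x<0$ is holomorphic for $\re z<\beta$, so $g\simeq\La v$. In case $(b)$, we may take $\sigma=0$ and use the Riemann--Lebesgue lemma.
\end{proof}

If $W(x)=\sum_kb_kx^k/k!$ is entire of exponential type zero, that is, $|b_k|^{1/k}\to0$, then
\begin{equation}\label{borel}
\La W(z)=\sum_{k\ge0}b_kz^{-k-1}\quad\text{is holomorphic in }\Ce\setminus\{0\}.
\end{equation}

\begin{lemma}\label{major}
For $v$ as in Lemma \ref{ara}$(a)$, there is a real entire function $W$ of exponential type zero with $W(x)\ge|v(x)|+x$ for $x\ge1$.
\end{lemma}

\begin{proof}
The function $k(x):=\lceil\log(3+|v(x)|)\rceil$ is locally bounded and $o(x)$. Therefore $\e_k:=\sup\{k/x:x\ge1,\ k(x)=k\}$ tends to $0$, where $\sup\emptyset:=0$. Put $b_k:=(e\e_k)^k$. For $k=k(x)$ we have $b_kx^k/k!\ge(ek)^k/k!\ge e^k\ge|v(x)|$. Take $W(x)=x+\sum_{k\ge2}b_kx^k/k!$.
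\end{proof}

\subsection{A positivity criterion}

A strip function $g$ \emph{has boundary values} if $g(\sigma+i\,\cdot)$ converges in $\mathcal D'(\R)$ as $\sigma\to0^+$. For $\f\in C_c^\infty(\R)$, we then put
\[
g_\f(x):=\lim_{\sigma\to0^+}\frac1{2\pi}\int g(\sigma+i\tau)\f(\tau)e^{ix\tau}\,d\tau .
\]
This is a smooth function of polynomial growth. As in \cite{Ko}, we say that $g$ has (local) \emph{pseudofunction boundary behavior} if $g_\f(x)\to0$ as $|x|\to\infty$ for every $\f$. This holds when $g$ is continuous up to the imaginary axis. It is preserved under multiplication by functions holomorphic near that axis.

\begin{prop}\label{glue}
Let $g$ be a real strip function with boundary values, and let $c>0$. Suppose that for each $j\ge1$ there is a real even $\f_j\in C_c^\infty(\R)$, equal to $1$ on $[-j,j]$, such that $g_{\f_j}(x)\ge c$ for all sufficiently large $x$. Then $g\simeq\La\rho$ for a density $\rho$ with $\liminf_{x\to\infty}\rho(x)\ge c$.
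\end{prop}

\begin{proof}
The functions $W_j:=g_{\f_j}$ are real. The Fourier transform of $W_j$ is the sum of the boundary value of $\La W_j$ from the right and that of $\int_{-\infty}^0e^{-zx}W_j(x)\,dx$ from the left. On $(-j,j)$ it is also the boundary value of $g$. By the edge-of-the-wedge theorem,
\begin{equation}\label{across}
g-\La W_j\ \text{ extends holomorphically across } i(-j,j).
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $V_j:=W_{j+1}-W_j$ and $\Delta_j:=\{\re z\ge0,\ |z|\le j-\frac12\}$. We claim that $\La\big(\chi(\cdot/X)V_j\big)$ extends continuously to $\Delta_j$, and tends to $0$ uniformly there as $X\to\infty$.

Let $p$ be the order of the boundary value of $g$ near the support of $\f_{j+1}-\f_j$, and let $k=p+2$. This support avoids $(-j,j)$. For $z\in\Delta_j$ we may thus put $\psi_z(\tau):=(\f_{j+1}-\f_j)(\tau)(i\tau-z)^{-k}$. Then $g_{\psi_z}(x)$ is continuous in $(x,z)$, it is $O((1+|x|)^p)$ uniformly in $z$, and
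$V_j(x)e^{-zx}=\partial_x^k\big(g_{\psi_z}(x)e^{-zx}\big)$.
Integration by parts gives
\[
\La\big(\chi(\cdot/X)V_j\big)(z)=(-X)^{-k}\int_X^{2X}\chi^{(k)}(x/X)\,g_{\psi_z}(x)e^{-zx}\,dx=O(1/X),
\]
which proves the claim.

Choose $X_j\ge1$ with $X_{j+1}\ge2X_j$, so large that this transform is at most $2^{-j}$ in modulus on $\Delta_j$ for $X=X_j$, and that $W_j(x),W_{j+1}(x)\in[c,e^{x/j}]$ for $x\ge X_j$. Define
\[
w(x):=W_1(x)+\sum_{j\ge1}\chi(x/X_j)V_j(x).
\]
On $[X_j,X_{j+1}]$, this is a convex combination of $W_j$ and $W_{j+1}$. So $w$ is a density, and $w\ge c$ on $[X_1,\infty)$. Since $|V_j(x)|\le e^{x/j}$ for $x\ge X_j$, we may take the Laplace transform term by term in $H_0$.

For each $l$, the sum of $W_1$ and the terms with $j<l$ equals $W_l$ for large $x$. The transforms of the remaining terms are continuous on $\Delta_l$, and their series converges uniformly there. By \eqref{across}, $g-\La w$ is therefore continuous up to the imaginary axis. Lemma \ref{ara}$(b)$ gives $g-\La w\simeq\La v$ with $v\to0$. Take $\rho=w+v$.
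\end{proof}

\section{Construction of fractal strings, compact sets and RFDs}\label{s3}

\subsection{A rounding theorem}

Replacing a function by its integer part may create singularities of its Laplace transform in $\{\re z\le0\}$. We prevent this by feeding the low frequencies of the rounding error back into the function. The idea is related to noise shaping in signal quantization \cite{DD}, and to the topological constructions of equal-weight quadratures in \cite{BRV,Ka}.

\begin{theorem}\label{round}
Let $F:[0,\infty)\to\R$ be measurable and locally bounded. Suppose that for every $M$, the function $F(x)-Mx$ is nondecreasing on some half-line. Then there is a nondecreasing function $n:[0,\infty)\to\{1,2,\dots\}$ such that $n-F$ is bounded and $\La(n-F)$ extends to an entire function.
\end{theorem}

\begin{proof}
\emph{Step 1: A filter of increasing bandwidth.} Choose $1=x_1<x_2<\cdots$ with $x_{k+1}\ge x_k+1$, such that $F(x)-k^2x$ is nondecreasing on $[x_k,\infty)$ for $k\ge2$. Put $b(y):=k$ on $[x_k,x_{k+1})$. Let $\psi$ be a real even Schwartz function with $0\le\hat\psi\le1$ and $\hat\psi=1$ on $[-1,1]$. For a measurable $\xi:[0,\infty)\to[0,1]$ that vanishes on $[0,1)$, define
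\[
T\xi(x):=\int_1^\infty\kappa_y(x-y)\xi(y)\,dy,\qquad \kappa_y(u):=b(y)\,\psi(b(y)u)\,e^{-u^2/(4y)}.
\]
Writing $b=b(y)$, we have
\[
|\kappa_y(u)|\le\frac{Cb\,e^{-u^2/(4y)}}{(1+b|u|)^2},\qquad|\kappa_y'(u)|\le\frac{Cb^2}{(1+b|u|)^2}.
\]
Both bounds are at most $Cu^{-2}$, and $|b(x)-b(y)|\le1$ when $|x-y|\le1$. Also, $(x-y)^2\ge4y|x|$ when $x\le0$. It follows that $T\xi$ is of class $C^1$ and that, with $C_0$ independent of $\xi$,
\begin{equation}\label{Tb}
|T\xi|\le C_0,\qquad|(T\xi)'(x)|\le C_0b(x)\quad(x\ge1),\qquad|T\xi(x)|\le C_0e^{x}\quad(x\le0).
\end{equation}

\emph{Step 2: $\La(T\xi-\xi)$ is entire.} Let $K_y(z):=\int_\R\kappa_y(u)e^{-zu}du$. Fourier inversion for $\psi$ and a Gaussian integral give
\[
K_y(z)=\sqrt{y/\pi}\int_\R\hat\psi\big(\tau/b(y)\big)\,e^{y(z-i\tau)^2}\,d\tau .
\]
The same expression with $1$ in place of $\hat\psi$ equals $1$. Hence
\begin{equation}\label{Kb}
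|K_y(z)-1|\le\exp\big(yR^2-y(b(y)-R)^2\big)\qquad\text{if }|z|\le R\le b(y).
\end{equation}
Since $\int|\kappa_y(u)|e^{-\sigma u}du\le\|\psi\|_1e^{\sigma^2y}$, Fubini's theorem applies for $0<\re z<1$. It gives
\[
\La(T\xi-\xi)(z)=\int_1^\infty\xi(y)e^{-zy}\big(K_y(z)-1\big)\,dy-\int_{-\infty}^0e^{-zx}T\xi(x)\,dx .
\]
The first integral is entire by \eqref{Kb}, because $b(y)\to\infty$. The second is holomorphic for $\re z<1$ by \eqref{Tb}. The left side is holomorphic for $\re z>0$, so it is entire.

\emph{Step 3: A fixed point.} Take $X=x_k$ with $k>\max(C_0,1)$ and $F(X)\ge C_0+1$. Let $\mathcal K$ be the set of locally Lipschitz functions $P:[X,\infty)\to\R$ with $|P|\le C_0$ and $|P'|\le C_0b$ almost everywhere. This set is convex, and compact for locally uniform convergence. For $P\in\mathcal K$, the function $F+P$ is strictly increasing on $[X,\infty)$, because $b^2>C_0b$ there.

Let $\xi_P$ be the fractional part of $F+P$ on $[X,\infty)$, and $0$ on $[0,X)$. By \eqref{Tb}, the map $P\mapsto T\xi_P|_{[X,\infty)}$ sends $\mathcal K$ into itself. It is continuous. Indeed, if $P_j\to P$, then $\xi_{P_j}\to\xi_P$ outside the countable set where $F+P$ is an integer. By dominated convergence, $T\xi_{P_j}\to T\xi_P$ pointwise, and hence locally uniformly by \eqref{Tb}.

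The Schauder--Tychonoff theorem provides a fixed point $P$. Put $n:=1$ on $[0,X)$ and $n:=\lfloor F+P\rfloor$ on $[X,\infty)$. Then $n$ is nondecreasing, and $n-F=T\xi_P-\xi_P$ on $[X,\infty)$. Step 2 completes the proof.
\end{proof}

\subsection{Compact subsets of the line}

A bounded fractal string is a summable sequence $\ell_1\ge\ell_2\ge\cdots>0$. Assume that $\ell_1\le2$, and put
\[
E:=\{0\}\cup\Big\{\sum_{j\ge k}\ell_j:k\ge1\Big\},\qquad n(x):=1+\#\{j:\ell_j\ge2e^{-x}\}.
\]
From $|E_t|=2t+\sum_j\min(\ell_j,2t)$ we obtain
\begin{equation}\label{str}
|E_{e^{-x}}|=2\int_x^\infty e^{-u}n(u)\,du\quad(x\ge0),\qquad\zeta_E=2\La n .
\end{equation}
In particular, $\dim_BE=d$ if $x^{-1}\log n(x)\to d$. Every unbounded nondecreasing function $n:[0,\infty)\to\{1,2,\dots\}$ with $\La n(1)<\infty$ arises in this way, apart from its values on a countable set.

\begin{lemma}\label{line}
Let $0\le d\le1$, and let $g$ be a real strip function with $(d+z)g(z)\simeq\La\rho(z)$. Assume that $\rho$ is a density, that $e^{xd}\rho(x)\to\infty$, and that $\rho$ is integrable if $d=1$. Then there is a countable compact set $E\subset\R$ with $\dim_BE=d$ and $\zeta_E(d+z)\simeq g(z)$.
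\end{lemma}

\begin{proof}
Let $C\in\R$ be the value at $z=-d$ of the continuation of $(d+z)g-\La\rho$. Put $2F(x):=C+\int_0^xe^{ud}\rho(u)\,du$. By the choice of $C$,
\[
2\La F(d+z)=\frac{C+\La\rho(z)}{d+z}\simeq g(z).
\]
Moreover, $F'\to\infty$, $x^{-1}\log F(x)\to d$ and $\La|F|(1)<\infty$. Now apply Theorem \ref{round} and \eqref{str}.
\end{proof}

\subsection{Compact subsets of $\R^N$}

We pass to higher dimensions by taking products with a set that only shifts the singularities. For a compact set $A\subset\R^N$, let
\[
\theta_A(t):=t^{-N}\int_{\R^N}e^{-\pi d(y,A)^2/t^2}\,dy,\qquad Z_A(s):=\int_0^1t^{s-1}\theta_A(t)\,dt .
\]
By Pythagoras' theorem, $\theta_{A\times A'}=\theta_A\theta_{A'}$. Put $\gamma(w):=\frac12\pi^{-w/2}\Gamma(w/2)$. For $r>0$ and $\re s<N$ we have $\int_0^\infty t^{s-N-1}e^{-\pi r^2/t^2}dt=\gamma(N-s)r^{s-N}$. Thus, for $\udim A<\re s<N$,
\begin{equation}\label{Z}
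Z_A(s)-\gamma(N-s)\zeta_A(s)=\Big(\int_0^1\!\int_{\R^N\setminus A_1}-\int_1^\infty\!\!\int_{A_1}\Big)t^{s-N-1}e^{-\pi d(y,A)^2/t^2}\,dy\,dt .
\end{equation}
The right side is holomorphic in $\{\re s<N\}$.

\begin{lemma}\label{pure}
For $0\le d<1$, there are a countable compact set $Q\subset\R$ with $\dim_BQ=d$ and a constant $c>0$ such that $\theta_Q(t)=ct^{-d}+O(t^k)$ as $t\to0^+$, for every $k$.
\end{lemma}

\begin{proof}
For $d=0$, take a point. Otherwise, let $Q$ be the set associated with the string $\ell_j=(j+\frac12)^{-1/d}$, $j\ge1$. It has dimension $d$ by \eqref{str}. With $\Phi(y):=\int_{-y/2}^{y/2}e^{-\pi u^2}du$, we have $\theta_Q(t)=1+\sum_j\Phi(\ell_j/t)$.

The even function $q(u):=\Phi(|u|^{-1/d})$, with $q(0):=1$, is smooth on $\R$, and $q-1$ vanishes to infinite order at $0$. Also, $q^{(k)}(u)=O(|u|^{-1/d-k})$ at infinity, so $\hat q$ decays rapidly. Poisson summation gives, for every $k$,
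\[
\theta_Q(t)=\frac12\sum_{j\in\Z}q\big((j+\tfrac12)t^d\big)+O(t^k)=\frac{t^{-d}}2\int_\R q+O(t^k).\qedhere
\]
\end{proof}

For $0\le D<N$, we put
\begin{equation}\label{J}
d:=\frac DN,\qquad\eta:=1-d,\qquad J(z):=(d+z)\,\frac{\Gamma\big((N\eta-z)/2\big)}{\Gamma\big((\eta-z)/2\big)}.
\end{equation}
The gamma quotient is real, holomorphic and zero-free in $\{\re z<\eta\}$, and it is positive at $0$. A quotient of the same kind occurs in the embedding theorems of \cite[Chapter 3]{LRZ2}. By Stirling's formula, $J(i\tau)=O((1+|\tau|)^N)$.

\begin{prop}\label{sets}
Let $0\le D<N$, and let $f$ be real and holomorphic in $H_D$. Suppose that $J(z)f(D+z)\simeq\La\rho(z)$ for a density $\rho$. If $D=0$, suppose also that $\rho(x)\to\infty$. Then there is a countable compact set $A\subset\R^N$ with $\dim_BA=D$ and $\zeta_A\equiv f$.
\end{prop}

\begin{proof}
Let $Q$ be as in Lemma \ref{pure}. For a compact set $E\subset\R$ with $\dim_BE=d$, put $A:=E\times Q^{N-1}$. Box dimensions add under products when they exist, so $\dim_BA=D$. Since $\theta_E(t)=O(1/t)$ for $t\le1$, we have $\theta_A(t)=c^{N-1}t^{d-D}\theta_E(t)+O(t^k)$ for every $k$. Therefore $Z_A(D+z)\equiv c^{N-1}Z_E(d+z)$. Applying \eqref{Z} to $A$ and to $E$, we get
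\[
\zeta_A(D+z)\simeq c^{N-1}\frac{\gamma(\eta-z)}{\gamma(N\eta-z)}\,\zeta_E(d+z)=c'\,\frac{d+z}{J(z)}\,\zeta_E(d+z),
\]
where $c'>0$ does not depend on $E$. Choose $E$ by Lemma \ref{line}, with $g(z)=J(z)f(D+z)/(c'(d+z))$ and the density $\rho/c'$. Then $\zeta_A(D+z)\simeq f(D+z)$, and both sides are holomorphic in $H_0$.
\end{proof}

\subsection{Relative fractal drums}

For RFDs, positivity is the only constraint.

\begin{prop}\label{rfd}
Let $D<N$, and let $f$ be holomorphic in $H_D$. There is an RFD in $\R^N$ of upper box dimension $D$ with $\zeta_{A,\Omega}\equiv f$ if and only if $f(D+z)\equiv\La\mu(z)$ for a positive measure $\mu$ with abscissa of convergence $0$. In particular, such an RFD exists if $f(D+z)\simeq\La\rho(z)$ for a density $\rho$.
\end{prop}

\begin{proof}
For any RFD of upper box dimension $D\le N$, we have
\begin{equation}\label{push}
\zeta_{A,\Omega}(D+z)=\int e^{-zx}\,d\mu(x),
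\end{equation}
where $\mu$ is the image of the measure $d(y,A)^{D-N}dy$ on $\Omega\setminus\ov A$ under $y\mapsto-\log d(y,A)$. It is supported on a right half-line, and its abscissa is $0$ by \cite[Theorem 2.1]{LRZ2}. This proves necessity.

For sufficiency, we may assume that $N=1$. Indeed, passing from $(A,\Omega)$ to $(A\times\R^{N-1},\Omega\times(0,1)^{N-1})$ shifts both the zeta function and the dimension by $N-1$. Put $\nu:=e^{Dx}\mu$, so that $\La\nu(1)<\infty$. Partition $[0,\infty)$ into intervals $I_j=[y_j,y_{j+1})$ with $y_{j+1}=y_j+e^{-y_j^2}$. In each $I_j$, choose finitely many open intervals, possibly overlapping, of total length $\nu(I_j)$. List all of them as $(\alpha_k,\beta_k)$, $k\ge1$, and let
\[
A:=3\Z,\qquad\Omega:=\bigcup_k\,(3k+e^{-\beta_k},\,3k+e^{-\alpha_k}).
\]
Then $\zeta_{A,\Omega}(s)=\sum_k\int_{\alpha_k}^{\beta_k}e^{-sx}dx$. This has the same abscissa $D$ as $\La\nu$. So $|\Omega|=\zeta_{A,\Omega}(1)<\infty$, and the upper box dimension is $D$. For $|s|\le R$, the interval $I_j$ contributes $O_R\big(\nu(I_j)e^{Ry_j-y_j^2}\big)$ to $\zeta_{A,\Omega}(s)-\La\nu(s)$. These bounds are summable, so the difference is entire.
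\end{proof}

From now on we treat the two constructions together. In the \emph{RFD case}, we take $J:=1$, $\eta:=1$ and use Proposition \ref{rfd}. In the \emph{compact case}, we take $J$ and $\eta$ from \eqref{J} and use Proposition \ref{sets}.

\section{Prescribed singularities and domains of meromorphy}\label{s4}

\subsection{Arbitrary singularities away from the dimension}

\begin{theorem}\label{arbitrary}
Let $D<N$, and let $f$ be any real holomorphic function in $H_D$. There is an RFD in $\R^N$ of upper box dimension $D$ such that $\zeta_{A,\Omega}-f$ extends holomorphically to $\Ce\setminus\{D\}$. If $D\ge0$, it can be taken to be a countable compact set with $\dim_BA=D$. We may also require that the zeta function have no meromorphic continuation to a neighborhood of $D$.
\end{theorem}

\begin{proof}
By Lemma \ref{ara}$(a)$, $J(z)f(D+z)\simeq\La v(z)$. Take $W$ from Lemma \ref{major}. Then $\rho:=v+W$ is a density tending to infinity. Let $f_*(D+z)$ be the principal part of the Laurent series of $\La W/J$ at $z=0$; see \eqref{borel}. The function $f_*$ is real and holomorphic in $\Ce\setminus\{D\}$, and $J(z)f_*(D+z)\simeq\La W(z)$. Hence $J(z)(f+f_*)(D+z)\simeq\La\rho(z)$, and Proposition \ref{sets} or \ref{rfd} applies to $f+f_*$.

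We can replace $W$ by $W+\sum_kx^k/(k!)^2$. This adds $z^{-1}e^{1/z}$ to $\La W$, and so changes $f_*$ by a function with an essential singularity at $D$. At least one of the two choices meets the last requirement.
\end{proof}

\subsection{Proof of the classification theorem}

We need to create a natural boundary without disturbing the behavior of a function on the closed half-plane. This follows from a standard category argument.

\begin{lemma}\label{baire}
Let $U\supseteq H_D$ be a connected open set invariant under conjugation, and let $f_0$ be meromorphic in $U$ and holomorphic in $H_D$. There is a real holomorphic function $h$ on $U$ such that $h,h',h''$ extend continuously from $H_D$ to $\ov{H_D}$, and $U$ is the domain of meromorphy of $f_0+h$.
\end{lemma}

\begin{proof}
The real holomorphic functions on $U$ with this continuity property form a real Fr\'echet space $\mathcal X$. Its seminorms are the suprema of $|h|$ on compact subsets of $U$, and of $|h|,|h'|,|h''|$ on bounded subsets of $H_D$. For $p\notin U$, let $q_p(s):=(s-p)^5e^{-1/(s-p)}$. The exponential factor is bounded by $1$ in $H_D$, so $q_p+q_{\ov p}\in\mathcal X$.

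Let $B\not\subseteq U$ and $B'\subseteq B\cap U$ be disks with rational centers and radii, and let $j,k\ge0$ be integers. Consider the set of $h\in\mathcal X$ with the following property: for some monic polynomial $P$ of degree $j$ with all zeros in $\ov B$, the function $P\cdot(f_0+h)$ extends from $B'$ to a holomorphic function on $B$ bounded by $k$. This set is closed, by Montel's theorem and the compactness of the family of such polynomials.

It has empty interior. Indeed, take $p\in B\setminus U$. If the set contained both $h$ and $h+\e(q_p+q_{\ov p})$ with $\e\ne0$, then $q_p+q_{\ov p}$ would be meromorphic at $p$, which is false. By Baire's theorem, some $h$ lies in none of these countably many sets. A meromorphic continuation of $f_0+h$ to a disk not contained in $U$ would put $h$ in one of them, after shrinking the disk slightly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
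\emph{Step 1: Necessity.} Let $\zeta=\zeta_{A,\Omega}$ realize $(U,\m)$. Since $\zeta$ is real in $H_D$, the function $\zeta^*(s):=\ov{\zeta(\ov s)}$ continues it to the reflected domain $U^*$. The two functions agree on the component $V$ of $U\cap U^*$ that contains $H_D$. If $V\ne U^*$, there is a point $p\in\partial V\cap U^*$, and $p\notin U$. The restriction of $\zeta^*$ to a small disk about $p$ then contradicts the definition of $U$. So $U^*\subseteq U$, which gives (C1).

By \eqref{push} and Landau's theorem, $D$ is a singular point. Also, $|\zeta(\sigma+i\tau)|\le\zeta(\sigma)$ for $\sigma>D$. This gives (C2). Finally, $\zeta$ is bounded in $\{N<\re s<N+1\}$, which gives (C3).

\emph{Step 2: A function with the given poles.} Conversely, assume (C1)--(C3). Let $\omega_1,\omega_2,\dots$ list the support of $\m$, and put
\begin{equation}\label{f0}
f_0(s):=\sum_{\m(\omega)>0}\frac{a_\omega}{(s-\omega)^{\m(\omega)}},\qquad a_\omega=a_{\ov\omega}>0,
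\end{equation}
with $a_D=1$ if $D\in U$. We choose the other coefficients small. If $a_{\omega_j}\le2^{-j}j^{-\m(\omega_j)}$, the series defines a real meromorphic function on $U$ with pole orders $\m$. We also require that the terms with $\re\omega<D$, and their first two derivatives, form uniformly convergent series on $\ov{H_D}$.

\emph{Step 3: The case $D<N$, $D\in U$.} Let $m=\m(D)$. For each pole $\omega=D+i\lambda$ on the critical line, separate the principal part:
\[
J(z)(z-i\lambda)^{-\m(\omega)}=\La\big(P_\lambda(x)e^{i\lambda x}\big)(z)+R_\lambda(z).
\]
Here $R_\lambda$ is holomorphic in $\{\re z<\eta\}$, and $P_\lambda$ is a polynomial of degree at most $m-1$, by (C2). We have $J(0)>0$ in the RFD case, and in the compact case when $D>0$. So $P_0$ has degree $m-1$ and a positive leading coefficient. Decrease the $a_{D+i\lambda}$, $\lambda\ne0$, so that $\sum_\lambda a_{D+i\lambda}R_\lambda$ converges locally uniformly, and so that the absolute values of all the coefficients of the polynomials $a_{D+i\lambda}P_\lambda$, $\lambda\neq0$, sum to less than half the leading coefficient of $P_0$. Then
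\[
\rho_0(x):=\sum_\lambda a_{D+i\lambda}P_\lambda(x)e^{i\lambda x}
\]
is real and continuous, and it is positive and comparable to $x^{m-1}$ for large $x$.

Let $f:=f_0+h$, with $h$ from Lemma \ref{baire}. The function $J(z)f(D+z)-\La\rho_0(z)$ is continuous up to the imaginary axis. By Lemma \ref{ara}$(b)$, $J(z)f(D+z)\simeq\La(\rho_0+v)(z)$ with $v\to0$. Proposition \ref{sets} or \ref{rfd} gives a zeta function that differs from $f$ by an entire function. It realizes $(U,\m)$.

\emph{Step 4: The case $D<N$, $D\notin U$.} Again let $f:=f_0+h$, and take the zeta function $\zeta$ given by Theorem \ref{arbitrary}, including its last requirement. It has the prescribed poles in $U$. Suppose that $\zeta$ continues meromorphically from a component $V$ of $B\cap U$ to a disk $B\not\subseteq U$. Every point of $\partial V\cap B$ lies outside $U$. Since $\zeta-f$ is holomorphic in $\Ce\setminus\{D\}$ and $U$ is the domain of meromorphy of $f$, the only such point is $D$. Thus $V=B\setminus\{D\}$ and $\zeta$ is meromorphic at $D$, a contradiction.

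\emph{Step 5: The case $D=N$.} By (C2) and (C3), $N\notin U$ and there are no poles on the critical line. The function $w_0(x):=x^{-2}(1-\sin\sqrt x/\sqrt x)^2$ is entire of exponential type zero. By \eqref{borel}, the formula
\[
f_*(N+z):=\frac{\La w_0(z)-\La w_0(-1)}{1+z}
\]
defines a real holomorphic function on $\Ce\setminus\{N\}$. Apply Lemma \ref{baire} to $f_0+f_*$, and put $f:=f_0+f_*+h$. It suffices to find $A$ with $\dim_BA=N$, $|A|=0$ and $\zeta_A\equiv f$. Let
\[
g(z):=f(N+z)-\frac1{z+1/2},\qquad g_1(z):=(1+z)g(z)-\La w_0(z).
\]
Then $g_1''$ is continuous on $\ov{H_0}$, so $g_1''\equiv\La u$ with $u\to0$, by Lemma \ref{ara}$(b)$. For $v(x):=u(x)/\max(1,x^2)$, the function $(g_1-\La v)''$ is entire. Hence $(1+z)g\equiv\La(w_0+v)$, where $w_0(x)+v(x)\sim x^{-2}$. Lemma \ref{line} gives a countable compact set $E\subset\R$ with $\dim_BE=1$ and $\zeta_E(1+z)\equiv g(z)$.

Put $A':=E\times[0,1]^{N-1}$ and $D':=N-\frac12$. The slab $\R\times[0,1]^{N-1}$ contributes $\zeta_E(s-N+1)$ to $\zeta_{A'}(s)$. Outside the slab, the distance to $A'$ equals the distance to $E\times\partial([0,1]^{N-1})$, whose upper box dimension is at most $N-1$. Therefore
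\[
\zeta_{A'}(s)\equiv f(s)-\frac1{s-D'}+R(s),
\]
where $R$ is real and holomorphic in $H_{N-1}$, and $R=0$ if $N=1$.

Let $f_1(s):=(s-D')^{-1}-R(s)$, and form $J$ with $D'$ in place of $D$. Lemma \ref{ara}$(b)$ gives $J(z)f_1(D'+z)\simeq\La(J(0)+v_1)(z)$ with $v_1\to0$. By Proposition \ref{sets}, there is a compact set $A''$ of dimension $D'$ with $\zeta_{A''}\equiv f_1$. Take for $A$ the union of $A'$ and a distant translate of $A''$.
\end{proof}

\subsection{Compact sets of dimension zero}

At $D=0$, compact sets obey restrictions that RFDs do not.

\begin{theorem}\label{zero}
Let $N\ge1$, and let $(U,\m)$ be a $0$-pair satisfying {\rm(C1)} and {\rm(C2)}.

$(a)$ If $0\notin U$, the pair is realized by a compact subset of $\R^N$.

$(b)$ If $\m(0)=1$, it is so realized if and only if $U=\Ce$ and $0$ is the only pole.

$(c)$ If $\m(0)\ge3$, it is so realized if and only if $\m(i\tau)<\m(0)$ for all real $\tau\neq0$ with $i\tau\in U$.

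When $\m(0)=2$, the condition in $(c)$ is necessary, but for $N=1$ it is not sufficient.
\end{theorem}

\begin{proof}
Part $(a)$ is Step 4 above.

For a compact set $A$, the function $t^{-N}|A_t|$ is nonincreasing, a fact that goes back to Kneser \cite{Kn}. For finite $A$, it holds because each Voronoi cell is star-shaped about its site. The general case follows by taking finite subsets that increase to a dense subset. So, if $D=0$, the function $G=G_{A,A_1}$ is nondecreasing, and $z\La G(z)=\La\mu(z)$ for a positive measure $\mu$.

Let $0\in U$ and $m=\m(0)$. By \eqref{fe}, $\La\mu$ has a pole of order $m-1$ at $0$. Its other poles on the imaginary axis therefore have order at most $m-1$. This proves that the condition in $(c)$ is necessary. If $m=1$, Landau's theorem shows that $\mu$ is finite. Then $|A_t|=O(t^N)$, so $A$ is finite and $\zeta_A(s)\equiv C/s$ with $C>0$. This proves $(b)$.

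For sufficiency in $(c)$, repeat Step 3. Now $J(0)=0$ and $J'(0)>0$. So $P_0$ has degree $m-2$ and a positive leading coefficient, while the other $P_\lambda$ have degree at most $m-2$. The resulting density is comparable to $x^{m-2}$. It tends to infinity, and Proposition \ref{sets} applies.

Finally, suppose that $A\subset\R$ has $U=\Ce$, with a double pole at $0$ and no other pole. Formula \eqref{str}, applied to the gaps of $A$, gives $s\zeta_A(s)\equiv2\La\nu(s)$, where $\nu$ is the counting measure of a sequence tending to infinity. Thus $\La\nu(s)\equiv C/s$. For $\f\in C_c^\infty(\R)$ with $\check\f\ge0$ and $\f(0)=1$, monotone convergence gives $\nu*\check\f(x)=(\La\nu)_\f(x)$, which tends to $C$ as $x\to\infty$. At the atoms of $\nu$, the left side is at least $\check\f(0)$. Dilating $\f$ makes $\check\f(0)>C$, a contradiction.
\end{proof}

\section{Minkowski measurability, quasiperiodicity and residues}\label{s5}

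\subsection{Zeta functions of sets with a given tube formula}

\begin{theorem}\label{profile}
Let $0<D<N$. There is $\e=\e(N,D)\in(0,1)$ with the following property. Let $G(x)=\sum_\lambda c_\lambda e^{i\lambda x}$ be a finite or countable sum over real frequencies, with
\begin{equation}\label{small}
c_0>0,\qquad c_{-\lambda}=\ov{c_\lambda},\qquad\sum_{\lambda\ne0}|c_\lambda|(1+|\lambda|)^{N+1}\le\e c_0 .
\end{equation}
For a real holomorphic function $f$ in $H_D$, the following are equivalent:
\begin{enumerate}
\item[(i)] There is an RFD in $\R^N$ with $\zeta_{A,\Omega}\equiv f$ and
\begin{equation}\label{tube}
|A_t\cap\Omega|=t^{N-D}\big(G(\log t^{-1})+o(1)\big)\quad\text{as }t\to0^+.
\end{equation}
\item[(ii)] There is a countable compact subset of $\R^N$ with these properties.
\item[(iii)] The function $f(D+z)/(N-D-z)-\La G(z)$ has pseudofunction boundary behavior.
\end{enumerate}
In particular, $f\equiv\zeta_A$ for a Minkowski measurable compact set $A\subset\R^N$ of dimension $D$ and content $M>0$ if and only if $f(D+z)-(N-D)M/z$ has pseudofunction boundary behavior.
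\end{theorem}

The new assertion is that (iii) implies (ii). The next lemma is a variant of Korevaar's form of the Wiener--Ikehara theorem \cite{Ko}; see also \cite{DV}.

\begin{lemma}\label{taub}
Let $(A,\Omega)$ have upper box dimension $D<N$, and let $G$ be real, bounded and uniformly continuous. Then \eqref{tube} holds if and only if {\rm(iii)} holds for $f=\zeta_{A,\Omega}$.
\end{lemma}

\begin{proof}
Put $\alpha:=N-D$ and $u:=G_{A,\Omega}-G$, all functions being set to $0$ for $x<0$. By \eqref{fe}, condition (iii) says that $\La u$ has pseudofunction boundary behavior. If $u$ is bounded, then $(\La u)_\f=u*\check\f$. So $u\to0$ implies (iii).

Conversely, assume (iii). Since the tube volume is monotone,
\begin{equation}\label{slow}
G_{A,\Omega}(x+y)\le e^{\alpha y}G_{A,\Omega}(x)\qquad(x,y\ge0).
\end{equation}
Take $\f\ne0$ with $\check\f\ge0$. By monotone convergence, $G_{A,\Omega}*\check\f=G*\check\f+(\La u)_\f$, which is bounded. For $x\ge1$, the left side is at least $e^{-\alpha}G_{A,\Omega}(x)\int_0^1\check\f$, by \eqref{slow}. The last integral is positive because $\check\f$ is real-analytic. Hence $u$ is bounded.

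The functions $\check\f$ with $\f\in C_c^\infty(\R)$ are dense in $L^1(\R)$, so $u*k(x)\to0$ for every $k\in L^1(\R)$. In particular, $\int_x^{x+\delta}u\to0$ for every $\delta>0$. By \eqref{slow} and the uniform continuity of $G$, we have $u(x+y)-u(x)\le\omega(\delta)$ for $x\ge0$ and $0\le y\le\delta$, where $\omega(\delta)\to0$ as $\delta\to0$. Averaging over $[x-\delta,x]$ and over $[x,x+\delta]$ gives $\limsup_{x\to\infty}|u(x)|\le\omega(\delta)$. Thus $u\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Clearly (ii) implies (i). Since $G\ge(1-\e)c_0$, an RFD as in (i) has dimension $D$, and Lemma \ref{taub} gives (iii).

Assume (iii). Put $J_1(z):=(N-D-z)J(z)$, with $J$ from \eqref{J}. Then $J_1(0)>0$ and $J_1(i\lambda)=O((1+|\lambda|)^{N+1})$. If $\e$ is small enough, the bounded continuous real function
\[
\rho_0(x):=\sum_\lambda c_\lambda J_1(i\lambda)e^{i\lambda x}
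\]
is at least $c:=c_0J_1(0)/2$. By \eqref{small}, the series
\[
J_1(z)\La G(z)-\La\rho_0(z)=\sum_\lambda c_\lambda\frac{J_1(z)-J_1(i\lambda)}{z-i\lambda}
\]
converges locally uniformly in $\{\re z<\eta\}$. Multiplying (iii) by $J_1$, we see that $g(z):=J(z)f(D+z)-\La\rho_0(z)$ has pseudofunction boundary behavior.

Consequently, $(g+c/z)_\f(x)\to c\f(0)$ as $x\to+\infty$, for every $\f$. Proposition \ref{glue} gives a density $\rho_1$ with $g+c/z\simeq\La\rho_1$. Then $\rho:=\rho_1+(\rho_0-c)$ is a density, and $J(z)f(D+z)\simeq\La\rho(z)$. Proposition \ref{sets} provides $A$, and Lemma \ref{taub} gives \eqref{tube}.
\end{proof}

\begin{cor}\label{meas}
Let $0<D<N$, and let $(U,\m)$ be a $D$-pair satisfying {\rm(C1)} and {\rm(C2)}. It is realized by a Minkowski nondegenerate compact subset of $\R^N$ if and only if all its poles on the critical line are simple. It is realized by a Minkowski measurable one if and only if, in addition, none of these poles is nonreal. In particular, there are Minkowski measurable maximal hyperfractals of dimension $D$ in $\R^N$.
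\end{cor}

\begin{proof}
If $G_{A,\Omega}$ is bounded, then $\La G_{A,\Omega}(\sigma+i\tau)=O(1/\sigma)$ as $\sigma\to0^+$. If $G_{A,\Omega}$ has a finite limit and $\tau\neq0$, this improves to $o(1/\sigma)$. Necessity now follows from \eqref{fe}.

For sufficiency, take $f_0$ from \eqref{f0}, adding the term $1/(s-D)$ and setting $a_D=1$ if $D\notin U$. Let $c_\lambda:=a_{D+i\lambda}/(N-D-i\lambda)$. We can choose the coefficients with $\lambda\ne0$ so small that \eqref{small} holds. For $f=f_0+h$, with $h$ from Lemma \ref{baire}, the function in (iii) is continuous up to the imaginary axis. So Theorem \ref{profile} applies, and $G$ is constant if there are no nonreal poles on the critical line. For the last assertion, take $U=H_D$.
\end{proof}

We recall the terminology of \cite[\S2.6]{LRZ2}. An RFD satisfying \eqref{tube}, with $G$ bounded above and away from zero, is \emph{$\infty$-quasiperiodic} if $G(x)=H(x,x,\dots)$, where $H$ has minimal period $T_j$ in its $j$-th variable and the $T_j$ are rationally independent. It is \emph{transcendentally} quasiperiodic if the $T_j$ are linearly independent over the algebraic numbers, and \emph{algebraically} quasiperiodic otherwise.

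\begin{cor}\label{qp}
Let $0<D<N$, and let $(T_j)_{j\ge1}$ be any rationally independent sequence of positive numbers. There is a Minkowski nondegenerate, maximally hyperfractal compact set $A\subset\R^N$ of dimension $D$ that is $\infty$-quasiperiodic with quasiperiods $T_j$.
\end{cor}

\begin{proof}
Take $G(x)=1+\sum_j\e_j\cos(2\pi x/T_j)$, with $\e_j>0$ so small that \eqref{small} holds. Apply Lemma \ref{baire} with $U=H_D$ and $f_0(s)=(N-s)\La G(s-D)$. Then apply Theorem \ref{profile} to $f_0+h$.
\end{proof}

For example, if $p_j$ is the $j$-th prime, then $T_j=\sqrt{p_j}$ gives algebraically $\infty$-quasiperiodic compact sets, while $T_j=\pi^j$ gives transcendentally $\infty$-quasiperiodic ones.

\subsection{Leading coefficients at the principal complex dimensions}

Let $\mathcal F_{D,m}$ be the class of real holomorphic functions $f$ in $H_D$ that are meromorphic near the critical line, with a pole of order $m\ge1$ at $D$ and no pole of higher order on that line. Put
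\[
r_f(\tau):=\lim_{\sigma\to0^+}\sigma^mf(D+\sigma+i\tau).
\]
For $m=1$, these are the residues. A function $r:\R\to\Ce$ is \emph{positive definite} if every finite matrix $(r(\tau_j-\tau_k))$ is positive semidefinite; no continuity is assumed. We denote the indicator function of $\{0\}$ by $\mathbf 1_0$.

\begin{theorem}\label{bochner}
Let $D<N$ and $m\ge1$.

$(a)$ Let $r:\R\to\Ce$ be a nonzero function that vanishes outside a locally finite set. There is an RFD in $\R^N$ with $\zeta_{A,\Omega}\in\mathcal F_{D,m}$ and $r_{\zeta_{A,\Omega}}=r$ if and only if $r$ is positive definite.

$(b)$ Let $f\in\mathcal F_{D,m}$. If $r_f-\e\mathbf 1_0$ is positive definite for some $\e>0$, then $f\equiv\zeta_{A,\Omega}$ for an RFD in $\R^N$. If $D>0$ and the same condition holds for $J(i\tau)r_f(\tau)$, with $J$ from \eqref{J}, then $f\equiv\zeta_A$ for a compact set $A\subset\R^N$.
\end{theorem}

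\begin{proof}
Fix a real even $P\in C_c^\infty(\R)$ with $P(0)=1$ and $\check P\ge0$. Let $r$ be positive definite with locally finite support. For $S>0$, the product $rP(\cdot/S)$ is positive definite and finitely supported. Hence
\begin{equation}\label{pS}
p_S(x):=\sum_\lambda r(\lambda)P(\lambda/S)e^{i\lambda x}\ge0 .
\end{equation}

$(a)$ If $\zeta_{A,\Omega}\in\mathcal F_{D,m}$, its abscissa is $D$, by Landau's theorem. By \eqref{push}, the function $\tau\mapsto\sigma^m\zeta_{A,\Omega}(D+\sigma+i\tau)$ is positive definite. So is its limit.

Conversely, let $r$ be positive definite. The function $p_S*\check P=\sum_\lambda r(\lambda)P(\lambda/S)P(\lambda)e^{i\lambda x}$ is bounded uniformly in $S$ and $x$. So the positive measures $p_S\,dx$ have uniformly bounded mass on unit intervals. Along a sequence $S\to\infty$, they converge as tempered distributions to a positive measure $\nu$ with the same bound, and $\hat\nu=2\pi\sum_\lambda r(\lambda)\delta_\lambda$.

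The Fourier transform of $\nu-\sum_{|\lambda|<j}r(\lambda)e^{i\lambda x}dx$ vanishes on $(-j,j)$. As in \eqref{across}, it follows that $\La\nu(z)-\sum_{|\lambda|<j}r(\lambda)/(z-i\lambda)$ extends holomorphically across $i(-j,j)$. Since $r(0)>0$, the abscissa of $\La\nu$ is $0$. Now apply Proposition \ref{rfd} to the measure $x^{m-1}\nu/(m-1)!$ on $[0,\infty)$.

$(b)$ Put $g(z):=J(z)f(D+z)$ and $r_1(\tau):=J(i\tau)r_f(\tau)$, with $J=1$ in the RFD case. Subtracting the finitely many principal parts that meet the support of $\f$, we find that
\[
g_\f(x)=\frac{x^{m-1}}{(m-1)!}\Big(\sum_\lambda r_1(\lambda)\f(\lambda)e^{i\lambda x}+o(1)\Big)\quad\text{as }x\to+\infty .
\]
Let $\psi_j\in C_c^\infty(\R)$ be real, even and equal to $1$ on $[-j,j]$. Take $\f_j:=P(\cdot/S)+(1-P(\cdot/S))\psi_j$. By \eqref{pS} with $r=r_1-\e\mathbf 1_0$, the first term of $\f_j$ contributes at least $\e$ to the sum. If $S=S(j)$ is large, the second contributes at most $\e/2$ in modulus. Hence Proposition \ref{glue} applies with $c=\e/(4(m-1)!)$. Proposition \ref{sets} or \ref{rfd} completes the proof.
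\end{proof}

\begin{remark}
For compact subsets of $\R$, positive definiteness of $J(i\tau)r_f(\tau)=(D+i\tau)r_f(\tau)$ is necessary, by \eqref{str}. So part $(b)$ is sharp up to $\e$ both for RFDs and for subsets of the line.

One cannot take $\e=0$ in $(b)$. For $f(D+z)=(1-e^{-z})^{-1}-(z+1)^{-1}$, the function $r_f$ is the indicator of $2\pi\Z$, which is positive definite. Suppose that $f(D+z)\equiv\La\mu(z)$ with $\mu\ge0$. The transform of $(1-\cos2\pi x)\mu$ would then extend holomorphically to $H_{-1}$ and tend to $-\infty$ as $z\to-1^+$. But by Landau's theorem, it would converge, and so be nonnegative, on $(-1,\infty)$.
\end{remark}

\section{Fractality and remaining questions}

In \cite[\S5.1]{LRZ2}, a set is called fractal in dimension $\sigma$ if it has a nonreal complex dimension with real part $\sigma$. For $0<D<N$, Theorem \ref{main} shows that the set of such $\sigma$ can be any finite or countable subset $\{\sigma_1,\sigma_2,\dots\}$ of $(-\infty,D]$. It suffices to take $U=\Ce$, with simple poles at $D$ and at $\sigma_k\pm ik$. In particular, there is a compact set whose only complex dimensions in $\Ce$ are $D$ and $D\pm i$.

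We have not classified the pairs realized by compact sets of dimension zero with a double pole at the origin. Nor have we found the exact analog of Theorem \ref{bochner}$(a)$ for compact sets. Finally, our construction gives no growth bounds along vertical lines to the left of the critical line. It therefore does not decide which complex dimensions are compatible with the growth hypotheses in the fractal tube formulas of \cite{LRZ1}.

\end{document}
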